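\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage[a4paper,margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par\noindent\textit{Proof:} }{\hfill$\blacksquare$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rp}{\R_{\geq 0}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kinf}{\K_\infty}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Can}{\mathbb{K}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
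\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{A sharp Lyapunov characterization of integral input-to-state stability for hybrid systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much regularity can be demanded of a Lyapunov function that characterizes integral input-to-state stability (iISS) of hybrid systems. We prove, without any convexity assumption, that iISS is equivalent to the existence of a Borel function satisfying a dissipation inequality along solutions. Borel measurability cannot be improved. For every countable ordinal $\nu$ there is an iISS system that satisfies the customary convexity assumption, has a smooth and globally Lipschitz flow map, and admits no Lyapunov function of Baire class $\nu$; in particular, it admits no continuous or semicontinuous one. The same happens for H\"older differential equations and, once convexity is dropped, for polynomial systems with semialgebraic flow sets. Moreover, no criterion that asks for a certificate passing a Borel test is equivalent to iISS. As applications, we obtain the corresponding sharp theorem for input-to-state stability and show that the asymptotic characterization of iISS fails for hybrid systems.
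\end{abstract}

\begin{IEEEkeywords}
Integral input-to-state stability, hybrid systems, converse Lyapunov theorems, Baire classes
\end{IEEEkeywords}

\section{Introduction}
Input-to-state stability (ISS) \cite{Sontag89} and its integral variant (iISS) \cite{Sontag98} bound the state of a system by the amplitude and by the energy of its input, respectively. Much of their usefulness comes from converse theorems. A differential equation with locally Lipschitz right-hand side is ISS, or iISS, exactly when it has a smooth Lyapunov function of the corresponding type \cite{SW95,ASW00}. For such equations iISS can also be recognized from the asymptotic behavior of individual solutions \cite{AISW04}.

The picture is less complete for hybrid systems in the sense of \cite{GST12}. Cai and Teel \cite{CT09} proved the smooth converse theorem for ISS under a convexity assumption, and showed by an example that it can fail without that assumption. Under the same assumption, Noroozi, Khayatian and Geiselhart \cite{NKG16} stated a smooth converse theorem for iISS and asked for characterizations in terms of trajectories. Liu and Russo \cite{LR22} proved that iISS is equivalent to zero-input stability together with a uniform bounded-energy bounded-state estimate. Their proof uses a Lyapunov function that is defined by a supremum over solutions and is not required to be regular. Systems with memory are considered in \cite{WLR26}.

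The converse part of the main theorem of \cite{NKG16} does not hold as stated (see Section~\ref{S:example}). This leaves open which Lyapunov functions characterize iISS of hybrid systems. One might expect Lipschitz, continuous or semicontinuous functions to suffice, possibly with an inequality adapted to the flow set. We show that they do not, and we identify the class that does. Every iISS system has a \emph{Borel} Lyapunov function (Theorem~\ref{T:1}), and no level of the Baire hierarchy contains Lyapunov functions for all iISS systems (Theorem~\ref{T:2}). The latter statement is proved for functions that are only required to be dissipative along solutions, so it does not depend on a choice of generalized derivative. It also shows that the theorem of \cite{ASW00} fails for every H\"older exponent below one. We then prove that no other kind of certificate can take the place of a Lyapunov function, as long as it is verified by a Borel condition (Theorem~\ref{T:3}). Finally, we treat ISS without convexity, and we answer in the negative the question from \cite{NKG16} on the asymptotic characterization of iISS.

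Several ideas are borrowed. The Borel function is placed between the available storage and the required supply of Willems \cite{Willems72}, by the repeated use of Lusin's separation theorem that is familiar from the construction of invariant Borel sets \cite{Kechris95}. As in \cite[Example 3.4]{CT09}, our examples use the flow set to obstruct chattering, and the H\"older example uses the device behind Pli\'s's counterexample to relaxation \cite{Plis63}. The semialgebraic example combines the simulation of programs by digit shifts \cite{Moore90}, Zeno acceleration \cite{AM98,Bournez99}, and the link between unbounded nondeterminism and well-foundedness \cite{AP86,Harel86}.

Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:defs} contains the definitions. The three theorems are stated and proved in Section~\ref{sec:main}. Section~\ref{sec:appl} is devoted to the applications, and Section~\ref{sec:concl} concludes. Three technical lemmas are proved in the appendices.

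\section{Notation}\label{sec:notation}
We write $\abs{\cdot}$ for the Euclidean norm and $s_+:=\max\{s,0\}$. The classes $\K$, $\Kinf$ and $\KL$ have their usual meaning, and $\PD$ consists of the continuous functions $\Rp\to\Rp$ that vanish exactly at zero. We use the standard fact that $b\colon\Rp^2\to\Rp$ is bounded by a $\KL$ function if it is nondecreasing in the first variable, nonincreasing in the second, and satisfies $b(r,0)\to0$ as $r\to0$ and $b(r,s)\to0$ as $s\to\infty$. A proper indicator for a compact set $\A$ on an open set $\X\supset\A$ is a continuous function $\omega\colon\X\to\Rp$ with zero set $\A$ and compact sublevel sets. In the examples, $\A=\{0\}$ and $\omega=\abs{\cdot}$.

The middle-third Cantor set is denoted by $\Can$. We identify $w=\sum_{n\geq1}2w_n3^{-n}\in\Can$ with its sequence of digits $w_n\in\{0,1\}$ and put
\[
G:=\{w\in\Can : w_n=1 \text{ for infinitely many } n\}.
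\]
Continuous functions are of Baire class $0$. For a countable ordinal $\nu\geq1$, the functions of Baire class $\nu$ are the pointwise limits of sequences of functions of lower classes. Semicontinuous functions are of class $1$, and the union of all classes is the set of Borel functions. A subset of a Polish (separable, completely metrizable) space is \emph{analytic} if it is a continuous image of a Polish space. The levels of the Borel hierarchy are written $\Sigma^0_\nu$ and $\Pi^0_\nu$. We need the following facts \cite[Sections 14, 22 and 24]{Kechris95}.
\begin{itemize}
\item[F1)] Borel sets are analytic. Analytic sets are preserved by countable unions and intersections, and by images and preimages under Borel maps. An analytic subset of $\Can$ is the projection of a closed subset of $\Can\times\N^\N$.
\item[F2)] (Lusin) If two analytic sets are disjoint, some Borel set contains the first and misses the second.
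\item[F3)] $\Can$ contains an analytic set whose complement is not analytic. For each countable $\nu\geq1$, it contains a Borel set that is not $\Sigma^0_\nu$.
\item[F4)] If $V$ is of Baire class $\nu$, then the sets $\{V\leq c\}$ are $\Pi^0_{\nu+1}$.
\end{itemize}
The map $(n_1,n_2,\dots)\mapsto 1\,0^{n_1}1\,0^{n_2}1\cdots$ is a homeomorphism of $\N^\N$ onto $\{w\in G:w_1=1\}$. By F1), every analytic set $A\subset\Can$ therefore has a \emph{presentation}, by which we mean a compact set $P\subset\Can\times\{w\in\Can:w_1=1\}$ such that
\begin{equation}\label{eq:presentation}
z\in A\quad\Longleftrightarrow\quad (z,w)\in P\text{ for some }w\in G .
\end{equation}

\section{Hybrid Systems and Stability Definitions}\label{sec:defs}
The systems under study have state $x\in\X\subset\R^n$, input $u\in\U\subset\R^d$, and the form
\begin{equation}\label{eq:H}
\Hy:\quad \dot x=f(x,u),\ \ (x,u)\in\C;\qquad x^+=g(x,u),\ \ (x,u)\in\D .
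\end{equation}
The hypotheses of the main theorem of \cite{NKG16} are the following.
\begin{itemize}
\item[A1)] $\X$ is open, $\U$ is closed, and $\C$ and $\D$ are closed relative to $\X\times\U$.
\item[A2)] The maps $f\colon\C\to\R^n$ and $g\colon\D\to\X$ are continuous.
\item[A3)] The set $\{f(x,u):(x,u)\in\C,\ \abs{u}\leq\epsilon\}$ is convex for all $x\in\X$ and $\epsilon\geq0$.
\item[A4)] $(x,0)\in\C\cup\D$ for all $x\in\X$.
\end{itemize}
We always assume A1) and A2). Conditions A3) and A4) appear only as properties of examples.

A compact hybrid time domain is a set $\bigcup_{i=0}^j[t_i,t_{i+1}]\times\{i\}$ with $0=t_0\leq\dots\leq t_{j+1}$, and a hybrid time domain is an increasing union of such sets. Its points are ordered by the \emph{elapsed time} $t+j$. A \emph{solution pair} consists of functions $x,u$ on a common hybrid time domain with the following properties. Each $x(\cdot,i)$ is locally absolutely continuous, and each $u(\cdot,i)$ is measurable and locally essentially bounded. The first relation in \eqref{eq:H} holds almost everywhere on every flow interval, and the second holds at every jump. The pair is \emph{complete} if its domain is unbounded.

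We omit the customary requirement $(x(0,0),u(0,0))\in\C\cup\D$. By A1) it can be met by changing $u$ at one point, unless the domain is a singleton, so the notions below are unaffected. With this convention, solution pairs can be restricted, shifted in time and concatenated.

For a nonnegative measurable function $h$ on a hybrid time domain containing $(t,j)$, let
\[
\langle h\rangle_{(t,j)}:=\sum_{i=0}^{j}\int_{t_i}^{t_{i+1}}h(s,i)\,\mathrm ds+\sum_{i=0}^{j-1}h(t_{i+1},i),\qquad t_{j+1}:=t .
\]
This is the integral of $h$ against a measure of total mass $t+j$. The energy of an input is $\norm{u_{(t,j)}}_\gamma:=\langle\gamma(\abs{u})\rangle_{(t,j)}$, and $\norm{u_{(t,j)}}_\infty$ is the essential supremum of $\abs{u}$ for the same measure.

\subsection{Stability Notions}
Fix a compact set $\A\subset\X$ and a proper indicator $\omega$ for $\A$ on $\X$.

\begin{definition}\label{D:iiss}
$\Hy$ is pre-iISS if there are $\alpha\in\Kinf$, $\beta\in\KL$ and $\gamma\in\K$ such that
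\begin{equation}\label{eq:iiss}
\alpha(\omega(x(t,j)))\leq\beta(\omega(x(0,0)),t+j)+\norm{u_{(t,j)}}_\gamma
\end{equation}
for all solution pairs and all $(t,j)$ in their domains.\hfill$\Box$
\end{definition}
This is equivalent to the definition in \cite{NKG16}, which uses a $\mathcal{KLL}$ function and separate gains for flows and jumps.

\begin{definition}\label{D:lyap}
A function $V\colon\X\to\Rp$ is an iISS-Lyapunov function if there are $\alpha_1,\alpha_2\in\Kinf$, $\rho\in\PD$ and $\sigma\in\K$ such that
\begin{gather}
\alpha_1(\omega(\xi))\leq V(\xi)\leq\alpha_2(\omega(\xi))\qquad\forall\xi\in\X,\label{eq:sandwich}\\
V(x(t,j))-V(x(0,0))\leq-\langle\rho(\omega(x))\rangle_{(t,j)}+\norm{u_{(t,j)}}_\sigma\label{eq:diss}
\end{gather}
for all solution pairs and all $(t,j)$ in their domains.\hfill$\Box$
\end{definition}
No regularity is part of this definition. The smooth iISS-Lyapunov functions of \cite{NKG16} satisfy
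\begin{equation}\label{eq:pointwise}
\nabla V(\xi)\cdot f(\xi,u)\leq-\rho(\omega(\xi))+\sigma(\abs{u})\qquad\forall(\xi,u)\in\C
\end{equation}
and the analogous inequality on $\D$, and hence \eqref{eq:diss}. Nonsmooth versions of \eqref{eq:pointwise}, whether they use Dini derivatives, subgradients or tangent cones, are likewise designed to imply \eqref{eq:diss}.

The next definition describes certificates that need not be Lyapunov functions at all. Fix $\X=\R^n$, $\U=\R^d$, $f$, $g$ and $\D$, with $f$ defined everywhere, and let $\Hy_\C$ be the system with flow set $\C$. The collection $\mathfrak F$ of closed subsets of $\R^n\times\R^d$ carries the $\sigma$-algebra generated by the families $\{\C:\C\cap O\neq\emptyset\}$ with $O$ open.

\begin{definition}\label{D:test}
A Borel test consists of a Polish space $Y$ and a measurable set $\mathcal T\subset\mathfrak F\times Y$. If $(\C,y)\in\mathcal T$, then $y$ is called a certificate for $\Hy_\C$. The test is sound for a class of systems if every system of the class that has a certificate is pre-iISS.\hfill$\Box$
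\end{definition}
For instance, $y$ may list finitely or countably many $C^1$ functions and comparison functions, and $\mathcal T$ may impose inequalities such as \eqref{eq:pointwise} on them.

\section{Main Results}\label{sec:main}
We begin with the characterization.

\begin{theorem}\label{T:1}
Under A1) and A2), the following are equivalent.
\begin{enumerate}[(i)]
\item $\Hy$ is pre-iISS.
\item $\Hy$ admits a Borel iISS-Lyapunov function.
\item There are $\alpha,\kappa\in\Kinf$, $\rho\in\PD$ and $\sigma\in\K$ such that every solution pair satisfies
\begin{equation}\label{eq:integral}
\alpha(\omega(x(t,j)))+\langle\rho(\omega(x))\rangle_{(t,j)}\leq\kappa(\omega(x(0,0)))+\norm{u_{(t,j)}}_\sigma .
\end{equation}
\end{enumerate}
If \eqref{eq:iiss} holds with the gain $\gamma$, then one can take $\sigma=2\gamma$ in (ii) and (iii).
\end{theorem}
\begin{pf}
The implication (ii)$\Rightarrow$(iii) is immediate from \eqref{eq:sandwich} and \eqref{eq:diss}. Subsection~\ref{S:13} shows that (i) and (iii) are equivalent, and Subsection~\ref{S:32} shows that (iii) implies (ii).
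\end{pf}

Without the word ``Borel'', the equivalence of (i) and (ii) is essentially contained in \cite{LR22}. The central result of this paper is that this word cannot be replaced by any Baire class.

\begin{theorem}\label{T:2}
Let $\nu$ be a countable ordinal. Each of the following classes contains a system that is pre-iISS with respect to the origin and has no iISS-Lyapunov function of Baire class $\nu$.
\begin{enumerate}[(a)]
\item Hybrid systems on $\R^4$ satisfying A1)--A4), with $g\equiv0$ and with $f$ smooth, globally Lipschitz and independent of the state.
\item Differential equations on $\R^5$, that is, $\C=\R^5\times\R^2$ and $\D=\emptyset$, satisfying A1)--A4), with $f$ locally H\"older continuous of any prescribed exponent $\eta\in(0,1)$.
\item Hybrid systems satisfying A1), A2) and A4), with $g\equiv0$, $f$ polynomial, and $\C$ and $\D$ semialgebraic.
\end{enumerate}
\end{theorem}

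\begin{theorem}\label{T:3}
For each of the classes (a) and (c) there are fixed data $f,g,\D$ with the following property. For every Borel test that is sound for the class, there is a pre-iISS system $\Hy_\C$ in the class that has no certificate.
\end{theorem}
These two theorems are proved in Subsections~\ref{S:T2} and~\ref{S:T3}.

\begin{remark}
The range of exponents in (b) is optimal, since locally Lipschitz iISS equations have smooth Lyapunov functions \cite{ASW00}. Theorem~\ref{T:3} explains why Theorem~\ref{T:1} is phrased in terms of solutions: condition (ii) cannot be rewritten as a Borel test.\hfill$\Box$
\end{remark}

\subsection{Illustrative example}\label{S:example}
The basic obstruction is already visible in the plane. Take $\U=\R$, $\D=\R^2\times\R$, $g\equiv0$ and
\[
f(x,u)=(x_1^2u,\ 1-x_1^2u),\qquad \C=\{(x,u):x_1\geq1,\ x_2=0\}.
\]
Conditions A1)--A4) hold. During flows the constraint $x_2=0$ forces $u=x_1^{-2}$ and $\dot x_1=1$. Hence $V=\log(1+\abs{x})$ satisfies \eqref{eq:diss} with $\rho(s)=s/(1+s)^2$ and $\sigma(s)=2\sqrt s$, and the system is pre-iISS. On the other hand,
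\[
(1-x_1^{-2})f(x,0)+x_1^{-2}f(x,1)=(1,0).
\]
A $C^1$ function satisfying \eqref{eq:pointwise} would thus have $\partial V/\partial x_1\leq\sigma(1)x_1^{-2}$ on the half-line $x_1\geq1$, $x_2=0$. It would be bounded there, which contradicts \eqref{eq:sandwich}. So the converse implication in the main theorem of \cite{NKG16} fails. The reason is that A3) makes the velocities convex but not their cost, while the flow set forbids the inexpensive chattering between $u=0$ and $u=1$.

In this example a smooth function still satisfies \eqref{eq:diss}. For Theorem~\ref{T:2} we shall arrange that chattering is possible precisely when a component of the state lies in a prescribed analytic set.

\subsection{Proof of the equivalence $(i)\Leftrightarrow(iii)$}\label{S:13}
Consider a solution pair restricted to the domain ending at $(t,j)$, and write $r:=\omega(x(0,0))$.

Assume (i), and put $E:=\norm{u_{(t,j)}}_\gamma$ and $B:=\beta(r,0)+E$. Then $\alpha(\omega(x))\leq B$ on the whole domain. For $k\geq2$ let $\epsilon_k:=\alpha(1/k)/2$ and choose $T_k\geq1$ with $\beta(k,T_k)\leq\epsilon_k$. Let $I_k$ be the compact set of elapsed times at which $1/k\leq\omega(x)\leq k$. If $I_k\neq\emptyset$, then $2\epsilon_k\leq B$. In that case define
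\[
s_0:=\min I_k,\qquad s_{i+1}:=\min\{s\in I_k:s\geq s_i+T_k\}
\]
for as long as possible, and let $s_m$ be the last term. By \eqref{eq:iiss}, applied from $s_i$, the energy spent between $s_i$ and $s_{i+1}$ is at least $\epsilon_k$. Thus $m\leq B/\epsilon_k$. The intervals $[s_i,s_i+T_k)$ cover $I_k$, and each corresponds to a set of mass at most $T_k+1$. The mass of $I_k$ is therefore at most $M_kB$, where $M_k:=2(T_k+1)/\epsilon_k$ does not depend on the solution.

Take continuous functions $\rho_k\colon\Rp\to[0,1]$ that are positive exactly on $(1/k,k)$. Since $M_k\geq8/\alpha(1)$, the series $\rho:=\sum_k2^{-k}M_k^{-1}\rho_k$ converges uniformly and defines a function in $\PD$. It satisfies $\langle\rho(\omega(x))\rangle_{(t,j)}\leq B$. This gives \eqref{eq:integral} with $\sigma=2\gamma$ and $\kappa=2\beta(\cdot,0)+\alpha$.

Conversely, assume (iii) and put $E:=\norm{u_{(t,j)}}_\sigma$ and $s:=t+j$. If $E\geq\kappa(r)$, then $\alpha(\omega(x(t,j)))\leq2E$. Otherwise $\omega(x)\leq R(r):=\alpha^{-1}(2\kappa(r))$ on the whole domain, and $\langle\rho(\omega(x))\rangle_{(t,j)}\leq2\kappa(r)$. The total mass is $s$, so at some point of the domain $\omega(x)$ is at most
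\[
b(r,s):=\max\{y\in[0,R(r)]:s\rho(y)\leq2\kappa(r)\}.
\]
Applying \eqref{eq:integral} from that point yields $\alpha(\omega(x(t,j)))\leq\kappa(b(r,s))+E$. The function $\kappa\circ b$ has the properties listed in Section~\ref{sec:notation}, so it is bounded by a $\KL$ function. Hence \eqref{eq:iiss} holds with $\gamma=2\sigma$.

\subsection{Proof of the implication $(iii)\Rightarrow(ii)$}\label{S:32}
For $\xi,\xi'\in\X$, let $c(\xi,\xi')$ be the infimum of
\begin{equation}\label{eq:cost}
\norm{u_{(t,j)}}_\sigma-\langle\rho(\omega(x))\rangle_{(t,j)}
\end{equation}
over all solution pairs with $x(0,0)=\xi$ and $x(t,j)=\xi'$, with $\inf\emptyset=\infty$. Trivial solutions, concatenation and \eqref{eq:integral} give, in this order,
\begin{equation}\label{eq:cprops}
c(\xi,\xi)\leq0,\qquad c(\xi,\xi'')\leq c(\xi,\xi')+c(\xi',\xi''),\qquad \alpha(\omega(\xi'))\leq\kappa(\omega(\xi))+c(\xi,\xi').
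\end{equation}

\begin{lemma}\label{L:analytic}
The set $\{(\xi,\xi',a):c(\xi,\xi')<a\}$ is analytic.
\end{lemma}
\begin{pf}See Appendix~\ref{Ap:A}.\end{pf}

\begin{lemma}\label{L:insert}
Let $\varphi\leq\psi$ be real functions on $\X$ such that $\{\varphi>a\}$ and $\{\psi<a\}$ are analytic for all $a$. Then $\varphi\leq b\leq\psi$ for some Borel function $b$.
\end{lemma}
\begin{pf}
For each rational $a$, F2) provides a Borel set $B_a$ that contains $\{\varphi>a\}$ and misses $\{\psi<a\}$. Take $b(\xi):=\sup\{a:\xi\in B_a\}$.
\end{pf}

Define $\psi(\xi'):=\inf_\xi\,[\kappa(\omega(\xi))+c(\xi,\xi')]$. By \eqref{eq:cprops},
\[
\alpha\circ\omega\leq\psi\leq\kappa\circ\omega,\qquad \psi(\xi')\leq\psi(\xi)+c(\xi,\xi').
\]
The sets $\{\psi<a\}$ are analytic by Lemma~\ref{L:analytic} and F1). We construct Borel functions $b_k\leq\psi$, starting from $b_0:=\alpha\circ\omega$. Given $b_k$, put
\[
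\varphi_k(\xi):=\sup_{\xi'}\,[b_k(\xi')-c(\xi,\xi')].
\]
Then $b_k\leq\varphi_k\leq\psi$, and the sets $\{\varphi_k>a\}$ are analytic. Lemma~\ref{L:insert} gives a Borel function $b_{k+1}$ with $\varphi_k\leq b_{k+1}\leq\psi$.

The function $V:=\sup_kb_k$ is Borel and lies between $\alpha\circ\omega$ and $\kappa\circ\omega$. For every $k$ we have $b_k(\xi')-c(\xi,\xi')\leq b_{k+1}(\xi)\leq V(\xi)$. Hence $V(\xi')-V(\xi)\leq c(\xi,\xi')$, which is \eqref{eq:diss}.

\subsection{Proof of Theorem~\ref{T:2}}\label{S:T2}
In our systems the state travels outward through a sequence of \emph{gates}, carrying a constant \emph{label} $z$. Even gates are cheap to cross for labels in a set $A_0$, and odd gates for labels in its complement $A_1$. No label finds both kinds cheap, and this yields iISS. A Lyapunov function, however, must reveal which kind is cheap for a given label.

The argument has five steps: 1) we show how $A_0$ is recovered from a Lyapunov function; 2) we build the gates; 3)--5) we treat the classes (a), (b) and (c). By F3) we may fix a Borel set $A_0\subset\Can$ that is not $\Sigma^0_{\nu+2}$. We put $A_1:=\Can\setminus A_0$, and throughout this subsection $\rho(s):=\min\{s,1\}$.

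\subsubsection{Recovering $A_0$ from a Lyapunov function}
\begin{lemma}\label{L:recover}
Let $m_k\colon\Can\to\R^n$, $k\geq1$, be continuous with $\abs{m_k(z)}\to\infty$ for each $z$. Let $V\colon\R^n\to\Rp$ tend to infinity at infinity, and put $\delta_k(z):=\big(V(m_{k+1}(z))-V(m_k(z))\big)_+$. Suppose that
\begin{equation}\label{eq:summable}
\sum_{k\equiv i\ (\mathrm{mod}\ 2)}\delta_k(z)<\infty\qquad\forall z\in A_i,\ i=0,1 .
\end{equation}
Then $V$ is not of Baire class $\nu$.
\end{lemma}
\begin{pf}
Since $V(m_k(z))\to\infty$, the sum of all $\delta_k(z)$ is infinite for every $z$. By \eqref{eq:summable}, the sum over even $k$ is therefore finite if and only if $z\in A_0$. Thus
\[
A_0=\bigcup_{M\in\N}\ \bigcap_{l\geq1}\ \{z:\delta_2(z)+\delta_4(z)+\dots+\delta_{2l}(z)\leq M\}.
\]
If $V$ were of Baire class $\nu$, so would be these finite sums. Then F4) would make $A_0$ a $\Sigma^0_{\nu+2}$ set.
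\end{pf}

\subsubsection{Construction of the gates}
\begin{lemma}\label{L:tracks}
For each $\theta\in(0,1)$ there is a continuous map $w\mapsto\phi_{\theta,w}$ from $\Can$ to $C([0,1])$ with the following properties. Each $\phi_{\theta,w}$ is nondecreasing and $1$-Lipschitz, with $\phi_{\theta,w}(0)=0$ and $\phi_{\theta,w}(1)=\theta$. If $w\in G$, then $\phi'_{\theta,w}$ is almost everywhere the indicator of a set of measure $\theta$. If $w\notin G$, then $\phi'_{\theta,w}>0$ almost everywhere.
\end{lemma}
\begin{pf}See Appendix~\ref{Ap:B}.\end{pf}

Take a smooth nondecreasing function $\mu$ on $\Rp$ that vanishes exactly on $[0,1]$ and equals $1/2$ on $[2,\infty)$. For $x=(\tau,y_1,y_2,z)\in\R^4$ and $u\in\R^2$, define
\begin{equation}\label{eq:fa}
f(x,u)=f(u):=\big(1,\ \mu(\abs{u})u_1,\ \mu(\abs{u})u_2,\ 0\big),\qquad g\equiv0,\qquad \D:=\R^4\times\R^2 .
\end{equation}
So $y=(y_1,y_2)$ rests when $\abs{u}\leq1$ and moves at unit speed when $\abs{u}=2$. The map $u\mapsto\mu(\abs{u})u$ sends balls centered at the origin onto balls. Therefore, for every closed set $S\subset\R^4$, the system with flow set $S\times\R^2$ belongs to class (a).

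Let $B_1,B_2,\dots$ be analytic subsets of $\Can$ with presentations $P_1,P_2,\dots$, and put $\theta_k:=2^{-k-1}$. Let $S$ be the union over $k\geq1$ of the compact sets
\begin{align*}
&[2k-1,2k]\times[0,1]^2\times\Can&&\text{(the $k$th connector)},\\
&\big\{\big(2k+s,\ \phi_{\theta_k,w}(s),\ \theta_kw,\ z\big):s\in[0,1],\ (z,w)\in P_k\big\}&&\text{(the $k$th gate)}.
\end{align*}
The union is locally finite, so $S$ is a clossubset of $[1,\infty)\times[0,1]^3$. We denote the resulting system by $\Hy[B]$ and put $m_k(z):=(2k-\frac12,0,0,z)$.

\begin{lemma}\label{L:gates}
The label $z$ is constant along flows of $\Hy[B]$, and the following hold.
\begin{itemize}
\item[G1)] If $z\in B_k$, some flow leads from $m_k(z)$ to $m_{k+1}(z)$ with $\norm{u}_\gamma\leq4\theta_k\gamma(2)$ for every $\gamma\in\K$.
\item[G2)] If a flow with label $z\notin B_k$ crosses the $k$th gate, then $\int\abs{u}\geq1$ over the crossing.
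\item[G3)] No flow with $u\equiv0$ crosses a gate.
\end{itemize}
\end{lemma}
\begin{pf}
For G1), choose $w\in G$ with $(z,w)\in P_k$. We use only inputs with $\abs{u}\in\{0,2\}$. In the connector, move $y$ from $0$ to $(0,\theta_kw)$. In the gate, use $u=(2,0)$ where $\phi'_{\theta_k,w}=1$ and $u=0$ elsewhere. In the next connector, move $y$ straight back to $0$. The input is nonzero for times at most $\theta_k$, $\theta_k$ and $\sqrt2\,\theta_k$, respectively. Each of these is less than $1/2$, so the motions fit between $m_k(z)$ and $m_{k+1}(z)$.

Now consider any flow across the $k$th gate. It stays in $S$, because $S$ is closed. For $2k<\tau<2k+1$ the continuous function $y_2$ takes values in the totally disconnected set $\theta_k\Can$, so it is constant. Thus $y_2=\theta_kw$ and $y_1=\phi_{\theta_k,w}(\tau-2k)$ for a single $w$ with $(z,w)\in P_k$. In particular $y_1$ increases by $\theta_k$, which proves G3). If $z\notin B_k$, then $w\notin G$ by \eqref{eq:presentation}. Hence $\dot y_1>0$, and so $\abs{u}>1$, almost everywhere during the crossing. This proves G2).
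\end{pf}

\subsubsection{Class (a)}
Let $B_k:=A_0$ for even $k$ and $B_k:=A_1$ for odd $k$. Every flow of duration $5$ crosses two consecutive gates, and G2) applies to one of them. So the duration $T$ of a flow and its energy $E:=\int\abs{u}$ satisfy
\begin{equation}\label{eq:duration}
T\leq5(E+1).
\end{equation}
A solution consists of at most one flow, followed by jumps to the origin, where no flow is possible. If $T>0$, then $\abs{x(0,0)}\geq1$ and
\[
\abs{x(t,j)}+\langle\rho(\abs{x})\rangle_{(t,j)}\leq\big(\abs{x(0,0)}+T+2\big)+(T+1)\leq14\abs{x(0,0)}+10E .
\]
If $T=0$, the left-hand side is at most $\abs{x(0,0)}$. By Theorem~\ref{T:1}, $\Hy[B]$ is pre-iISS.

Let $V$ be any iISS-Lyapunov function. By G1) and \eqref{eq:diss}, $\delta_k(z)\leq4\theta_k\sigma(2)$ for all $z\in B_k$. Thus \eqref{eq:summable} holds, and $V$ is not of Baire class $\nu$ by Lemma~\ref{L:recover}.

\subsubsection{Class (b)}
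Keep $S$ and $f$ from the previous step. We replace the constraint $x\in S$ by an additional state $h\in\R$ that reacts to any violation of it. Put
\[
a(x,h):=\big(1-2\dist(x,S)\big)_+\big(1-\abs{h}\big)_+,\qquad b(x):=\min\{1,(4\abs{x}-1)_+\},
\]
and consider the equation for $X=(x,h)\in\R^5$ given by
\begin{equation}\label{eq:ode}
\dot x=a\,f(u)-(1-a)x,\qquad \dot h=b\,\min\{1,\dist(x,S)+\abs{h}^\eta\}-(1-b)h .
\end{equation}
It belongs to class (b). Every flow of $\Hy[B]$, together with $h\equiv0$, solves \eqref{eq:ode}. So Lemma~\ref{L:recover} again excludes Lyapunov functions of Baire class $\nu$, and it remains to verify \eqref{eq:integral}.

Consider a solution on $[0,t]$, let $E:=\int_0^t\abs{u}$, and let $c$ denote constants depending only on $\eta$. In the region $\abs{x}\leq1/2$ we have $\dot x=-x$, so this region is forward invariant. Let $t_1$ be the time at which it is entered, with $t_1:=t$ if this does not happen. On $[0,t_1)$ we have $b=1$, and hence
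\[
\min\{1,\abs{h}^\eta\}\leq\dot h\leq1 .
\]
The time spent in $[0,t_1)$ with $0<\abs{h}<1$ is therefore at most $2/(1-\eta)$. The times with $h=0$ form an interval. On it $\dot h=0$, so $x\in S$ and $a=1$. Thus $x$ is a flow of $\Hy[B]$ there, and the interval has length at most $5(E+1)$ by \eqref{eq:duration}.

It follows that $a>0$ for a total time at most $c(1+E)$. On $[0,t_1)$ we have $\frac{\mathrm d}{\mathrm dt}\abs{x}\leq a(1+\abs{u})$, and $\frac{\mathrm d}{\mathrm dt}\abs{x}\leq-1/2$ whenever $a=0$. Consequently $t_1$, $\abs{x}$ and $\abs{h}$ are all bounded by $c(1+\abs{X(0)}+E)$ up to time $t_1$. During the next $\log2$ units of time, $\abs{h}$ grows at most at unit rate. After that $\abs{x}\leq1/4$ and $\dot X=-X$. We conclude that
\[
\abs{X(t)}+\int_0^t\rho(\abs{X})\leq c(1+\abs{X(0)}+E).
\]
If $\abs{x(0)}>1/4$, the constant $1$ on the right is at most $4\abs{X(0)}$. If $\abs{x(0)}\leq1/4$, then $\dot X=-X$ throughout and the left-hand side is at most $\abs{X(0)}$. This proves \eqref{eq:integral}.

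\subsubsection{Class (c)}
The sets in Lemma~\ref{L:tracks} are far from semialgebraic. We now let the dynamics compute membership in an analytic set instead. Let $J$ denote the rotation of $\R^2$ by $\pi/2$.

\begin{lemma}\label{L:program}
There is a compact semialgebraic set $\Gamma\subset\R^{14}\times\R^{14}$ with the following property. For every analytic set $A\subset\Can$ there is a continuous semialgebraic map $v_A\colon[0,1]\to\R^{14}$ such that the problem
\begin{equation}\label{eq:inner}
(v(\vartheta),v'(\vartheta))\in\Gamma\ \text{ for almost all }\vartheta\geq0,\qquad v(0)=v_A(z)
\end{equation}
has a locally absolutely continuous solution on $[0,\infty)$ if and only if $z\in A$.
\end{lemma}
\begin{pf}See Appendix~\ref{Ap:C}.\end{pf}

The state is $x=(N,b,z,X)\in\R\times\R^2\times\R\times\R^{14}$, and the input $u$ also lies in $\R^{18}$. We set
\begin{equation}\label{eq:fc}
f(x,u):=N^2u,\qquad g\equiv0,\qquad\D:=\R^{18}\times\R^{18}.
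\end{equation}
The flow set consists of the pairs $(x,u)$ with $N\geq1$, $\abs{b}=1$, $z\in[0,1]$ and $u=(1,Jb,0,W)$ that satisfy the following condition. For some $i\in\{0,1\}$, the numbers $r:=(-1)^ib_2$ and $r':=(-1)^ib_1$ are such that $r\geq0$ and one of these alternatives holds:
\begin{align*}
&r'\geq0,\quad X=r\,v_{A_i}(z),\quad W=r'\,v_{A_i}(z);\\
&r'\leq0,\quad X=rv,\quad W=r'v+v'\quad\text{for some }(v,v')\in\Gamma .
\end{align*}
This set is the product of $\{N\geq1\}$ with a compact set, and it is semialgebraic by the Tarski--Seidenberg theorem \cite[Section 2.2]{BCR98}. So the system belongs to class (c), and $\abs{u}\leq K$ on $\C$ for some constant $K$.

Along a flow, $N$ increases strictly and can serve as the time variable. Then $\mathrm dx/\mathrm dN=u$. Thus $z$ is constant, $b$ rotates at unit speed, and $r'=\mathrm dr/\mathrm dN$. A \emph{gate of type $i$} is the half-turn of $b$ that starts at $((-1)^i,0)$. We claim that it can be crossed with label $z$ if and only if $z\in A_i$.

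During the first quarter-turn, $r$ rises from $0$ to $1$ and $X=r\,v_{A_i}(z)$. During the second, $r$ returns to $0$. There we introduce $v:=X/r$ and the new time $\vartheta:=\int\mathrm dN/r$. The constraint becomes exactly \eqref{eq:inner}, because
\[
\frac{\mathrm dX}{\mathrm dN}=r'v+\frac{\mathrm dv}{\mathrm d\vartheta}.
\]
Since $r$ vanishes to first order at the end of the gate, $\vartheta$ runs through $[0,\infty)$. Hence a crossing yields a solution of \eqref{eq:inner}. Conversely, a solution of \eqref{eq:inner} yields a Lipschitz function $X=rv$ of $N$ that tends to $0$ at the end of the gate, and thus a crossing. The claim now follows from Lemma~\ref{L:program}.

If $N$ increased by $3\pi$ along a flow, gates of both types would be crossed with the same label. This is impossible. So every flow lasts at most $3\pi$ and moves the state by at most $3\pi K$. Since flows start from $\abs{x}\geq1$ and jumps lead to the origin, there is a constant $c$ with
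\begin{equation}\label{eq:uges}
\abs{x(t,j)}\leq c\,e^{-(t+j)}\abs{x(0,0)}
\end{equation}
for all solution pairs. In particular, the system is pre-iISS.

Finally, put $m_k(z):=(k\pi,((-1)^k,0),z,0)$. If $k\equiv i\pmod2$ and $z\in A_i$, some flow leads from $m_k(z)$ to $m_{k+1}(z)$. Its duration is $\int_{k\pi}^{(k+1)\pi}N^{-2}\,\mathrm dN\leq k^{-2}$. Any iISS-Lyapunov function therefore has $\delta_k(z)\leq\sigma(K)k^{-2}$ for these $k$ and $z$. Lemma~\ref{L:recover} completes the proof of Theorem~\ref{T:2}.

\subsection{Proof of Theorem~\ref{T:3}}\label{S:T3}
By F3), choose an analytic set $A\subset\Can$ whose complement is not analytic. For class (a), use the data \eqref{eq:fa} and let $\C$ be the flow set of $\Hy[B]$ with $B_k=A$ for all $k$. For class (c), use \eqref{eq:fc} and the flow set constructed there, with $A$ in place of both $A_0$ and $A_1$. In either case put
\[
\C_\lambda:=\C\cap\{z=\lambda\},\qquad\lambda\in\Can .
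\]
The system $\Hy_{\C_\lambda}$ belongs to the same class.

If $\lambda\notin A$, then every gate costs at least one unit of energy in class (a), and no gate can be crossed in class (c). The estimates \eqref{eq:duration} and \eqref{eq:uges}, respectively, remain valid, so the system is pre-iISS. If $\lambda\in A$, we concatenate the flows from $m_k(\lambda)$ to $m_{k+1}(\lambda)$. The result is an unbounded solution whose energy is finite for every gain, so the system is not pre-iISS. Thus
\begin{equation}\label{eq:lambda}
\Hy_{\C_\lambda}\text{ is pre-iISS}\quad\Longleftrightarrow\quad\lambda\notin A .
\end{equation}

For open $O$, the set $\{\lambda:\C_\lambda\cap O\neq\emptyset\}$ is the intersection of $\Can$ with a projection of the $\sigma$-compact set $\C\cap O$. Hence $\lambda\mapsto\C_\lambda$ is measurable. Given a Borel test $\mathcal T$, the set $\{(\lambda,y):(\C_\lambda,y)\in\mathcal T\}$ is therefore Borel. Its projection $L$, the set of those $\lambda$ for which a certificate exists, is analytic. If the test is sound, then $L\subset\Can\setminus A$ by \eqref{eq:lambda}. The inclusion is strict, because $\Can\setminus A$ is not analytic. Any $\lambda\in\Can\setminus(A\cup L)$ gives the required system.

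\section{ISS and Asymptotic Characterizations}\label{sec:appl}
We first ask what remains of the converse theorem of \cite{CT09} without A3). The system $\Hy$ is \emph{pre-ISS} if there are $\beta\in\KL$ and $\gamma\in\Kinf$ such that all solution pairs satisfy
\begin{equation}\label{eq:iss}
\omega(x(t,j))\leq\max\big\{\beta(\omega(x(0,0)),t+j),\ \gamma(\norm{u_{(t,j)}}_\infty)\big\}.
\end{equation}
For $\chi\in\Kinf$, let $\Hy^\chi$ be obtained from $\Hy$ by intersecting $\C$ and $\D$ with $\{\abs{u}\leq\chi(\omega(x))\}$. An \emph{ISS-Lyapunov function} is a function that satisfies \eqref{eq:sandwich} and, for some $\chi$, satisfies \eqref{eq:diss} with $\sigma=0$ along the solution pairs of $\Hy^\chi$.

\begin{theorem}\label{T:iss}
Under A1) and A2), $\Hy$ is pre-ISS if and only if it admits a Borel ISS-Lyapunov function. For every countable ordinal $\nu$, class (c) contains a pre-ISS system with no ISS-Lyapunov function of Baire class $\nu$.
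\end{theorem}
\begin{pf}
The arguments of Subsections~\ref{S:13} and~\ref{S:32} remain valid when the gains are zero, and we apply them in that form to $\Hy^\chi$.

Assume \eqref{eq:iss} and take $\chi(s):=\gamma^{-1}(s/2)$. Consider a solution pair of $\Hy^\chi$ with compact domain, and put $r:=\omega(x(0,0))$. Let $M(s)$ be the maximum of $\omega(x)$ over elapsed times at least $s$, with $\max\emptyset=0$. Then $M(0)\leq\max\{\beta(r,0),M(0)/2\}$, so $M(0)\leq\beta(r,0)$. Applying \eqref{eq:iss} from the first elapsed time that is at least $s$ gives
\[
M(s+1+T)\leq\max\{\beta(\beta(r,0),T),\ M(s)/2\}\qquad\forall s,T\geq0 .
\]
By iteration, $M(s)\to0$ as $s\to\infty$, uniformly for bounded $r$. Thus $\Hy^\chi$ satisfies \eqref{eq:iiss} with zero gain, and we obtain a Borel ISS-Lyapunov function.

Conversely, let $V$ be an ISS-Lyapunov function. Then $\Hy^\chi$ satisfies \eqref{eq:iiss} with zero gain. Define
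\[
\hat g(m):=\max\{\omega(g(\xi,u)):(\xi,u)\in\D,\ \omega(\xi)\leq\chi^{-1}(m),\ \abs{u}\leq m\}.
\]
By \eqref{eq:diss}, $\hat g(0)=0$, and by compactness $\hat g(m)\to0$ as $m\to0$. Take a solution pair of $\Hy$ and put $m:=\norm{u_{(t,j)}}_\infty$. If $\omega(x)>\chi^{-1}(m)$ up to $(t,j)$, then the pair solves $\Hy^\chi$ there and the $\KL$ estimate applies. Otherwise, consider the last time up to $(t,j)$ at which $\omega(x)\leq\chi^{-1}(m)$. From that time on, except possibly for one initial jump, the pair solves $\Hy^\chi$. Hence
\[
\alpha_1(\omega(x(t,j)))\leq\alpha_2\big(\max\{\chi^{-1}(m),\hat g(m)\}\big).
\]
The two cases together give \eqref{eq:iss}.

For the last assertion, take the system of class (c) from Subsection~\ref{S:T2}. It is pre-ISS by \eqref{eq:uges}. Its flow inputs are bounded by $K$, so for large $k$ the flows from $m_k(z)$ to $m_{k+1}(z)$ solve $\Hy^\chi$. An ISS-Lyapunov function therefore has $\delta_k(z)=0$ for $z\in A_i$ and all large $k\equiv i\pmod2$. Lemma~\ref{L:recover} applies.
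\end{pf}

For locally Lipschitz differential equations, iISS is equivalent to zero-input local stability together with the requirement that every solution of finite energy exists for all time and comes arbitrarily close to the origin \cite{AISW04}. A hybrid version of this equivalence is proposed as a problem in the concluding section of \cite{NKG16}. It fails even if both conditions are strengthened.

\begin{proposition}\label{P:bewcs}
Class (a) contains a system that is not pre-iISS, although
\begin{itemize}
\item its solutions with $u\equiv0$ satisfy the exponential estimate \eqref{eq:uges};
\item every solution for which $\langle\abs{u}\rangle_{(t,j)}$ stays bounded is itself bounded and, if complete, reaches the origin and remains there.
\end{itemize}
\end{proposition}
\begin{pf}
Take $\Hy[B]$ with $B_k:=\Can\cap(0,3^{-k}]$. By G3), a flow with $u\equiv0$ lasts less than $3$, which gives the first item. Each label lies in only finitely many $B_k$. By G2), a solution of finite energy thus flows for a finite time only. It is therefore bounded, and if it is complete it must jump to the origin. This gives the second item. On the other hand, $z=3^{-l}$ lies in $B_1,\dots,B_l$. By G1), $m_{l+1}(z)$ is reached from $m_1(z)$ with energy at most $2\gamma(2)$. The initial points are bounded and the final points are not, so \eqref{eq:iiss} fails for every $\gamma$.
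\end{pf}

\section{Conclusions}\label{sec:concl}
We showed that iISS of hybrid systems is characterized by Borel Lyapunov functions and by no fixed Baire class, even under the convexity assumption of \cite{CT09,NKG16}. We also showed that no Borel test is equivalent to iISS. ISS without convexity admits the same sharp Lyapunov characterization, and the asymptotic characterization of iISS does not carry over to hybrid systems. The sufficient conditions of \cite{NKG16}, and their use for sampled-data systems, are not affected.

One case is not decided here. The semialgebraic examples in Theorem~\ref{T:2} violate A3), and the examples that satisfy A3) are not semialgebraic. We do not know whether a fixed Baire class suffices for systems that have both properties.

\appendices
\section{Proof of Lemma~\ref{L:analytic}}\label{Ap:A}
By F1), it is enough to treat solution pairs with a fixed number $j$ of jumps. After each flow interval is rescaled to $[0,1]$, such a pair is described by
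\[
\ell_i\in\Rp,\quad y_i\in C([0,1],\X),\quad v_i\in L^1([0,1],\R^d)\quad(0\leq i\leq j),\qquad e_i\in\U\quad(0\leq i<j).
\]
These are the durations, arcs and inputs of the flows, and the inputs at the jumps. They range over a Polish space. Extend $f$ by zero outside $\C$. The data describe a solution pair exactly when the following conditions hold:
\begin{itemize}
\item each $v_i$ is essentially bounded;
\item $\ell_i\int_0^1\mathbf 1_{\{(y_i,v_i)\notin\C\}}=0$;
\item $y_i(s)=y_i(0)+\ell_i\int_0^sf(y_i,v_i)$ for all rational $s\in[0,1]$;
\item $(y_i(1),e_i)\in\D$ and $y_{i+1}(0)=g(y_i(1),e_i)$ for $i<j$.
\end{itemize}
The first condition defines a countable union of closed sets, and it makes the integrands in the third bounded. The map $(y,v)\mapsto\int_0^sh(y,v)$ is continuous for bounded continuous $h$. By the monotone class theorem, it is Borel for every nonnegative Borel $h$. Hence all four conditions are Borel, and the cost \eqref{eq:cost} is a Borel function of the data. The set in the lemma is the image of the Borel set
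\[
\{(\text{data},a):\text{the data describe a solution pair of cost less than }a\}
\]
under the map with values $(y_0(0),y_j(1),a)$. It is therefore analytic.

\section{Proof of Lemma~\ref{L:tracks}}\label{Ap:B}
We construct step functions $d_n$ on $[0,1)$ that take only the value $1$ and a value $c_n\in(0,1)$. Start with $d_0\equiv c_0:=\theta$. If $w_n=0$, put $d_n:=d_{n-1}$ and $c_n:=c_{n-1}$. If $w_n=1$, cut every maximal interval on which $d_{n-1}=c_{n-1}$ into $2^n$ equal pieces. On each piece let $d_n$ equal $1$ on an initial fraction $c_{n-1}/(2-c_{n-1})$, and $c_n:=c_{n-1}/2$ on the rest. Where $d_{n-1}=1$, put $d_n:=1$.

The mean over each piece is unchanged. Hence $\int_0^1d_n=\theta$, and the primitives of $d_n$ and $d_{n-1}$ differ by at most $2^{-n}$. The sets $\{d_n=1\}$ increase and the numbers $c_n$ do not, so $d_n$ converges pointwise to a function $d$ with values in $[0,1]$. Put $\phi_{\theta,w}(s):=\int_0^sd$. By bounded convergence, $\phi_{\theta,w}(1)=\theta$.

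If two points of $\Can$ share their first $n$ digits, the corresponding functions differ by at most $2^{1-n}$. This proves continuity in $w$. If $w\in G$, then $c_n\to0$, so $d$ is an indicator function with integral $\theta$. If $w\notin G$, then $d=d_n$ for large $n$, so $d>0$ everywhere.

\section{Proof of Lemma~\ref{L:program}}\label{Ap:C}
We first describe membership in $A$ by infinite chains of a semialgebraic relation. We then realize that relation by a differential inclusion.

\emph{The relation.} Put $d(q):=0$ on $[0,1/3]$, $d(q):=1$ on $[2/3,1]$ and $\sh(q):=3q-2d(q)$. Both functions are undefined elsewhere. On $\Can$, they read and remove the first digit. Define a relation on $\R^5$ by allowing the following transitions from $(q,z,j,k,c)$, provided that the values of $d$ and $\sh$ involved are defined:
\begin{itemize}
\item[R1)] if $j<k$, to $(\sh(q),z,j+1,k,c)$;
\item[R2)] if $j=k$ and $d(q)=1$, to $(q,\sh(z),j,4k+2d(z)+e,\tilde c)$, where either $e=0$ and $\tilde c=c-1\geq0$, or $e=1$ and $\tilde c\geq0$ is arbitrary.
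\end{itemize}
This relation is semialgebraic and does not depend on $A$.

Let $P$ be a presentation of $A$. Encode a pair of words $(z_1\dots z_n,w_1\dots w_n)$, $n\geq0$, by the integer whose base-$4$ digits are $1,\,2z_1+w_1,\dots,2z_n+w_n$. Let $p\in\Can$ have $k$th digit $1$ exactly when $k$ encodes an initial segment of a point of $P$. We claim that, for $z\in[0,1]$, an infinite chain starts at $(p,z,1,1,0)$ if and only if $z\in A$.

Along any chain from this point, $j\leq k$ are integers and $q=\sh^{j-1}(p)$. An infinite chain uses R2) infinitely often. So all digits of $z$ are defined, that is, $z\in\Can$, and the successive choices of $e$ form a point $w\in\Can$. Each use of R2) verifies that the initial segment of $(z,w)$ read so far extends to a point of $P$. Since $P$ is closed, $(z,w)\in P$. The counter $c$ prevents $e$ from being zero from some point on, so $w\in G$. Hence $z\in A$ by \eqref{eq:presentation}.

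Conversely, let $(z,w)\in P$ with $w\in G$, and recall that $w_1=1$. Choose $e=w_n$ at the $n$th use of R2). Whenever $w_n=1$, let $\tilde c$ be the number of zeros between this digit and the next $1$. This produces an infinite chain and proves the claim.

\emph{The inclusion.} Let $\Psi\colon\R^5\to(-1,1)^5$ apply $s\mapsto s/(1+\abs{s})$ to each coordinate, and let $R\subset(-1,1)^{10}$ be the image of the relation under $\Psi\times\Psi$. Being semialgebraic, $R$ is a finite union of sets $\{F=0,\ Q_1>0,\dots,Q_l>0\}$ with $F$ and the $Q_i$ polynomials \cite[Section 2.1]{BCR98}. Let $\Lambda\subset[-1,1]^{10}\times[0,1]$ be the union of the corresponding sets $\{F=0,\ Q_1\geq s,\dots,Q_l\geq s\}$, where $s$ is the last coordinate. Then $\Lambda$ is compact and semialgebraic, and
\begin{equation}\label{eq:strict}
(y,\tilde y)\in R\quad\Longleftrightarrow\quad(y,\tilde y,s)\in\Lambda\text{ for some }s>0 .
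\end{equation}

Write $v=(a,y,\tilde y,s,\zeta)$ with $a\in\R^2$, $\abs{a}=1$, $y,\tilde y\in[-1,1]^5$, $s\in[0,1]$ and $\zeta\in[-1,1]$. Let $\Gamma$ consist of the pairs $(v,v')$ such that $a'=Ja$, all other entries of $v'$ lie in $[-2,2]$, and one of the following holds, the quadrants being closed:
\begin{enumerate}[1)]
\item $a$ is in the first quadrant, $y'=0$ and $\zeta=\zeta'=0$;
\item $a$ is in the second quadrant, $y'=\tilde y'=0$, $s'=0$, $(y,\tilde y,s)\in\Lambda$, $\abs{\zeta}\leq s$ and $\abs{\zeta'}=1$;
\item $a$ is in the third quadrant, $\tilde y'=0$ and $\zeta=\zeta'=0$;
\item $a$ is in the fourth quadrant, $y=\tilde y$, $y'=\tilde y'=0$ and $\zeta=\zeta'=0$.
\end{enumerate}
The set $\Gamma$ is compact and semialgebraic. Put $y_0:=\Psi(p,z,1,1,0)$ and $v_A(z):=((1,0),y_0,y_0,0,0)$.

Let $v$ solve \eqref{eq:inner}, and put $y_n:=y(2\pi n)$. During the turn of $a$ that starts at $\vartheta=2\pi n$, the variable $y$ equals $y_n$ in the first two quadrants. The variable $\tilde y$ is constant in the last three and equals $y_{n+1}$. In the second quadrant $s$ is constant and $(y_n,y_{n+1},s)\in\Lambda$. Moreover $s>0$, for otherwise $\zeta\equiv0$ would contradict $\abs{\zeta'}=1$. By \eqref{eq:strict}, $(y_n)$ is an infinite chain of $R$.

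Conversely, let $(y_n)$ be an infinite chain of $R$, and choose $s_n>0$ with $(y_n,y_{n+1},s_n)\in\Lambda$. In each turn, move $(\tilde y,s)$ to $(y_{n+1},s_n)$ during the first quadrant. During the second, let $\zeta$ zigzag with slopes $\pm1$ and amplitude at most $s_n$, ending at $0$. During the third, move $y$ to $y_{n+1}$. A quadrant lasts $\pi/2$, so the speed bound $2$ is sufficient. This gives a solution of \eqref{eq:inner}, and the lemma follows from the claim above.

\end{document}
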